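\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\title{Prescribing LEF growth with a coloured tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\DeclareMathOperator{\FSym}{FSym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Bradford's theorem that $f(n)!$ is
equivalent to the LEF growth of a finitely generated group whenever $f$ is
permissible. The proof applies to every strictly increasing $f$ of at most
exponential growth. The group is generated by four involutions, read off from
an edge-coloured tree. We obtain the upper bound by truncating the tree, and
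the lower bound by letting transpositions act on one another by conjugation.
\end{abstract}

\section{Introduction}

A group $\Delta$ with finite generating set $S$ is \emph{LEF} when each ball
in its word metric can be copied into a finite group, keeping distinct
elements distinct and preserving the products that stay in the ball. The least
order of such a finite group, as a function of the radius, is the
\emph{LEF growth} $\mathcal{L}_{\Delta}^S$. This invariant is due to
Arzhantseva and Cherix \cite{ArzChe} and, in another form, to Bou-Rabee and
Studenmund \cite{BoRaStud}. Its class under the equivalence $\approx$ of
Definition \ref{CompDefn} does not depend on $S$, and is written
$\mathcal{L}_{\Delta}$.

\subsection*{Statement of results}

Examples of various types of LEF growth were given in \cite{Brad}, and
uncountably many types were found in \cite{BradDona}. Bradford then showed
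that LEF growth can be prescribed. His theorem concerns \emph{permissible}
functions, whose consecutive increments differ by a factor of at most two
(Definition \ref{PermDefn}).

\begin{thm}[\cite{BradControl} Theorem 1.1] \label{BradThm}
If $f$ is permissible, then some finitely generated LEF group $\Delta$
satisfies $\mathcal{L}_{\Delta}(n) \approx f(n)!$.
\end{thm}

Our purpose is to give a simpler proof. It needs no control on the increments
of $f$, and so yields a more general statement.

\begin{thm} \label{MainThm}
Let $f : \mathbb{N} \rightarrow \mathbb{N}$ be strictly increasing with
$f(0)=1$, and suppose there is a positive integer $c$ with $f(n) \leq 2^{cn}$
for all $n$. Then some LEF group $\Delta$, generated by four involutions,
satisfies $\mathcal{L}_{\Delta}(n) \approx f(n)!$.
\end{thm}

The examples of \cite[Corollary 1.2]{BradControl} are covered by the following
consequence.

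\begin{coroll} \label{MainCoroll}
Let $F \geq 1$ be an unbounded nondecreasing function on the positive
integers. Suppose that for some $C>0$ and all large $n$,
\[
F(n) \log F(n) \leq F(n+1) \leq \exp(\exp(Cn)).
\]
Then $F \approx \mathcal{L}_{\Delta}$ for some finitely generated LEF group
$\Delta$. In particular this holds for $\exp(n^{\alpha})$,
$\exp(\exp(\log(n)^{\alpha}))$ and $\exp(\exp(n^{\beta}))$, where
$0<\beta<1<\alpha$.
\end{coroll}

\subsection*{Background and methods}

Write $\FSym(\Omega)$ for the group of permutations of $\Omega$ with finite
support. Extensions $\FSym(\Omega) \rtimes \Gamma$ have served as examples of
LEF groups since the work of Vershik and Gordon \cite{VerGor}. The only
earlier proof of Theorem \ref{BradThm} known to us is that of
\cite{BradControl}. There $\Gamma$ is a free group whose Schreier graph on
$\Omega$ has growth $f$, and the finite models are built from a truncation of
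this graph together with a finite quotient of $\Gamma$ of exponential size.
We keep this plan, which is Bradford's, with $\Gamma = C_2 * C_2 * C_2$. The
simplification lies in the proofs of the two bounds.

The lower bound in \cite{BradControl} rests on a presentation of the symmetric
group associated with a tree of transpositions. This is used to extend a local
embedding to a homomorphism on a finite symmetric subgroup, and simplicity of
the alternating groups then shows the homomorphism to be injective. We need
neither ingredient, because we construct a homomorphism in the opposite
direction. The images of the transpositions under a local embedding conjugate
one another just as the transpositions do, so the group they generate maps
\emph{onto} the symmetric group. This uses only that the symmetric group has
trivial centre. In that respect it resembles the lower bound for wreath
products in \cite[Section 3]{Brad}.

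The upper bound in \cite{BradControl} introduces local embeddings of actions,
and lifts them to semidirect products through a case analysis of supports. We
instead define our group inside a \emph{direct} product of a permutation group
and a matrix group, and check that truncating the first factor and reducing
the second leaves the short relations unchanged. Comparing short relations is
a standard way to produce local embeddings (see
\cite[Sections 2.2 and 4.1]{Brad}). Here it also gives a smaller bound, which
matters for irregular $f$ (Remark \ref{SquareRmrk}).

Several smaller devices are borrowed. Groups generated by the colour classes
of a tree were used by Biggs \cite{Biggs1,Biggs2}. Adjoining one extra point
and one transposition is the pocket extension of Saloff-Coste and Zheng
\cite{SalZhe}. Trees of prescribed growth are a familiar tool; compare
\cite{GriPan}. Lemma \ref{MatrixLem} is Margulis' girth argument \cite{Marg},
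applied to the standard reflection representation of $C_2 * C_2 * C_2$. No
result from these sources is assumed below.

Section \ref{PrelimSect} contains the definitions and a lemma on matrices. In
Section \ref{TreeSect} we attach a group to a tree and compute its LEF growth.
In Section \ref{SpectrumSect} we choose the tree and deduce the results stated
above.

\subsection*{Basic notation and terminology}

We take $0 \in \mathbb{N}$. Permutations and matrices act on the right. The
set of elements of word length at most $n$ with respect to $S$ is $B_S(n)$.

Given group elements $g_i$ with $g_i^2=1$ and a word $w = i_1 \cdots i_l$ in
their indices, put $g_w = g_{i_1} \cdots g_{i_l}$. The reversed word, denoted
$w^{-1}$, then represents $g_w^{-1}$. We call $w$ \emph{null} if repeated
cancellation of pairs of equal adjacent letters reduces it to the empty word.
In that case $g_w=1$, whatever the $g_i$ are.

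\section{Preliminaries} \label{PrelimSect}

\subsection{Definitions}

\begin{defn}
A \emph{local embedding} of a subset $B$ of a group $\Delta$ into a group $Q$
is an injection $\pi : B \rightarrow Q$ such that $\pi(gh)=\pi(g)\pi(h)$
whenever $g$, $h$ and $gh$ all lie in $B$. We call $\Delta$ \emph{LEF} if each
of its finite subsets has a local embedding into a finite group. For a finite
generating set $S$, let $\mathcal{L}_{\Delta}^S(n)$ be the least order of a
finite group into which $B_S(n)$ locally embeds, or $\infty$ if there is none.
\end{defn}

\begin{defn} \label{CompDefn}
For nondecreasing functions $f_1$ and $f_2$, the notation $f_1 \preceq f_2$
means that for some positive integer $C$ we have $f_1(n) \leq f_2(Cn)$ for all
$n \geq 1$. If also $f_2 \preceq f_1$, we write $f_1 \approx f_2$.
\end{defn}

Local embeddings restrict to subsets. Hence $\mathcal{L}_{\Delta}^S$ is
nondecreasing, it is finite-valued exactly when $\Delta$ is LEF, and its
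$\approx$-class is independent of $S$.

\subsection{Three matrices}

For $\{i,j,k\} = \{1,2,3\}$, let $A_i \in \GL_3(\mathbb{Z})$ be the involution
which replaces the entry $v_i$ of a vector $v \in \mathbb{Z}^3$ by
$2v_j+2v_k-v_i$ and leaves the other two entries alone.

\begin{lem} \label{MatrixLem}
If a word $w$ in $1,2,3$ has length at most $r$ and is not null, then
$A_w \not\equiv I \pmod{4^r}$.
\end{lem}

\begin{proof}
After cancelling, we may assume that $w$ is nonempty and that adjacent letters
differ. Suppose $v$ has positive entries, and its maximum $M$ is attained in a
position other than $i$. Then $M < 2v_j+2v_k-v_i < 4M$. So $vA_i$ has positive
entries and attains its maximum in position $i$, and the same reasoning
applies to the next letter. By induction, the largest entry of $(1,1,1)A_w$
lies strictly between $1$ and $4^r$. It is therefore not $1$ modulo $4^r$.
\end{proof}

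\section{Groups from coloured trees} \label{TreeSect}

Let $T$ be an infinite tree with all degrees at most $3$, and with a vertex
$o$ of degree $1$. Let $p$ be the neighbour of $o$. Write $V$ for the vertex
set, $V_n$ for the set of vertices within distance $n$ of $o$, and
$\gamma_T(n) = \lvert V_n \rvert$. Since $T$ is infinite, $\gamma_T$ is
strictly increasing.

Give the edge $op$ the colour $0$. Working outwards, colour the other edges
with $1,2,3$ so that edges which meet have different colours. Let
$\sigma_i \in \Sym(V)$ swap the ends of every edge of colour $i$ and fix all
other vertices. Thus $\sigma_0$ is the transposition $(o\;p)$, while
$\sigma_1,\sigma_2,\sigma_3$ fix $o$. Put $A_0=I$, and define
\[
s_i = (\sigma_i,A_i), \qquad S = \{s_0,s_1,s_2,s_3\}, \qquad
\Delta = \langle S \rangle \leq \Sym(V) \times \GL_3(\mathbb{Z}).
\]
Each $s_i$ is an involution.

\begin{thm} \label{TreeThm}
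The group $\Delta$ is LEF, and $\mathcal{L}_{\Delta}(n) \approx \gamma_T(n)!$.
\end{thm}

We begin with the upper bound.

\begin{propn} \label{UBProp}
For $n \geq 1$ we have $\mathcal{L}_{\Delta}^S(n) \leq \gamma_T(60n)!$.
\end{propn}

\begin{proof}
Put $r=3n$. Define $\bar{\sigma}_i \in \Sym(V_{2r})$ in the same way as
$\sigma_i$, using the coloured subtree spanned by $V_{2r}$, and let
\[
\bar{s}_i = (\bar{\sigma}_i,\, A_i \bmod 4^r) \in
Q = \Sym(V_{2r}) \times \GL_3(\mathbb{Z}/4^r\mathbb{Z}).
\]
We claim that for every word $w$ in $0,1,2,3$ of length at most $r$,
\begin{equation} \label{RelEqn}
s_w = 1 \quad \Longleftrightarrow \quad \bar{s}_w = 1.
\end{equation}
Let $w'$ be $w$ with its zeros deleted, so that $A_w = A_{w'}$. If $w'$ is not
null, both sides of (\ref{RelEqn}) are false by Lemma \ref{MatrixLem}. If $w'$
is null, then $A_w=I$, and it remains to compare $\sigma_w$ with
$\bar{\sigma}_w$. Follow a vertex as the letters of $w$ are applied in turn;
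each letter moves it along at most one edge.
\begin{itemize}
\item[(i)] In either tree, a vertex starting outside $V_r$ is at distance at
least $2$ from $o$ whenever a letter is about to be applied. The zeros
therefore have no effect on it, and as $w'$ is null it ends where it began.
\item[(ii)] A vertex starting in $V_r$ never leaves $V_{2r}$, so it takes the
same route in both trees.
\end{itemize}
Thus $\sigma_w$ and $\bar{\sigma}_w$ are both supported in $V_r$, and they
agree there. This proves (\ref{RelEqn}).

For each $g \in B_S(n)$ choose a word $w(g)$ of length at most $n$ with
$s_{w(g)}=g$, and set $\pi(g) = \bar{s}_{w(g)}$. Applying (\ref{RelEqn}) to
$w(g)w(h)^{-1}$ shows that $\pi$ is injective. Applying it to
$w(g)w(h)w(gh)^{-1}$ shows that $\pi(gh)=\pi(g)\pi(h)$ when
$g,h,gh \in B_S(n)$. So $\pi$ is a local embedding, and
\[
\mathcal{L}_{\Delta}^S(n) \leq \lvert Q \rvert
\leq \gamma_T(6n)! \cdot 2^{54n}
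\leq \big(\gamma_T(6n)+54n\big)! \leq \gamma_T(60n)!,
\]
the last step because $\gamma_T$ is strictly increasing.
\end{proof}

\begin{propn} \label{LBProp}
For $n \geq 2$ we have $\gamma_T(n)! \leq \mathcal{L}_{\Delta}^S(12n)$.
\end{propn}

\begin{proof}
Identify $\Sym(V_n)$ with the obvious subgroup of $\Sym(V) \times \{I\}$, and
let $D$ be its set of transpositions. For $x \in V_n \setminus \{o\}$, the
colours along the path from $p$ to $x$ spell a word $w$ in $1,2,3$ of length
less than $n$. Since $\sigma_w$ fixes $o$ and sends $p$ to $x$, we have
$(o\;x) = s_w^{-1} s_0 s_w \in B_S(2n)$. Every other element of $D$ has the
form $(x\;y) = (o\;x)(o\;y)(o\;x)$. Hence $D \subseteq B_S(6n)$.

Let $\pi$ be a local embedding of $B_S(12n)$ into a finite group $Q$. For
$t,u \in D$, the conjugate $u^t = t^{-1}ut$ lies in $D$, and
$ut = tu^t \in B_S(12n)$. So $\pi(u)\pi(t) = \pi(t)\pi(u^t)$, that is,
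\[
\pi(t)^{-1} \pi(u) \pi(t) = \pi(u^t).
\]
The subgroup $H = \langle \pi(D) \rangle$ of $Q$ therefore acts on $\pi(D)$ by
conjugation. If we identify $\pi(D)$ with $D$ by the injection $\pi$, each
generator $\pi(t)$ acts as conjugation by $t$. As $D$ generates $\Sym(V_n)$,
the groups $H$ and $\Sym(V_n)$ have the same image in $\Sym(D)$. But
$\Sym(V_n)$ acts faithfully on $D$: the kernel is its centre, which is trivial
since $\lvert V_n \rvert \geq 3$. Thus
$\lvert Q \rvert \geq \lvert H \rvert \geq \gamma_T(n)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TreeThm}]
By Proposition \ref{UBProp}, $\Delta$ is LEF and
$\mathcal{L}_{\Delta}^S(n) \preceq \gamma_T(n)!$. By Proposition \ref{LBProp},
$\gamma_T(n)! \leq \gamma_T(2n)! \leq \mathcal{L}_{\Delta}^S(24n)$ for all
$n \geq 1$.
\end{proof}

\section{The range of LEF growth functions} \label{SpectrumSect}

\begin{defn}[\cite{BradControl} Definition 5.1] \label{PermDefn}
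Call $f : \mathbb{N} \rightarrow \mathbb{N}$ \emph{permissible} if $f(0)=1$
and, for all $n \geq 1$, the increments $d_n = f(n)-f(n-1)$ are positive and
satisfy $d_n/2 \leq d_{n+1} \leq 2d_n$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{MainThm}]
We hang a binary tree from each vertex of a ray. Put $d_0=1$ and
$d_m = f(m)-f(m-1)$ for $m \geq 1$. The vertices of $T$ are the pairs
$(m,j) \in \mathbb{N}^2$ with $j<d_m$. Join $(m,0)$ to $(m+1,0)$, and for
$j \geq 1$ join $(m,j)$ to $(m,\lfloor j/2 \rfloor)$. This is an infinite tree
with degrees at most $3$, in which $o=(0,0)$ has degree $1$.

Since $j < f(m) \leq 2^{cm}$, at most $cm$ halvings take $j$ to $0$. So the
distance from $o$ to $(m,j)$ lies between $m$ and $(c+1)m$. Exactly $f(n)$
vertices have $m \leq n$, whence
\[
\gamma_T(n) \leq f(n) \leq \gamma_T\big((c+1)n\big).
\]
Therefore $\gamma_T(n)! \approx f(n)!$, and Theorem \ref{TreeThm} supplies the
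required group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BradThm}]
If $f$ is permissible, then $f(n+1) \leq f(n)+2d_n \leq 3f(n)$ for $n \geq 1$.
So $f(n) \leq (3f(1))^n$ for all $n$, and Theorem \ref{MainThm} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCoroll}]
Let $h(n)$ be the largest integer $m$ with $m! \leq F(n)$. Since
$m+1 \leq \log(m!)$ for large $m$, there is $N \geq 1$ such that for
$n \geq N$ the hypothesis on $F$ holds and $h(n)+1 \leq \log F(n)$. For such
$n$,
\[
F(n) < (h(n)+1)! \leq F(n) \log F(n) \leq F(n+1),
\]
so $h(n+1)>h(n)$ and $F(n)<h(n+1)!$. Set $f(0)=1$ and $f(n)=h(n+N)$ for
$n \geq 1$. Then $f$ is strictly increasing and $f(n) \leq \exp(C(n+N))$, so
Theorem \ref{MainThm} applies to $f$. Moreover $f(n)! \approx F(n)$, because
for $n \geq 1$,
\[
F(n) \leq F(n+N-1) < f(n)! \leq F(n+N) \leq F\big((N+1)n\big).
\]

In each of the three examples, $G = \log F$ satisfies
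$x^{1+\epsilon} \leq G(x) \leq e^x$ and $G'(x) \geq G(x)/x$, for some
$\epsilon>0$ and all large $x$. Hence
$G(n+1)-G(n) \geq G(n)/(n+1) \geq \log G(n)$ for large $n$, and the hypothesis
holds.
\end{proof}

\begin{rmrk} \label{SquareRmrk}
It matters that only one symmetric group occurs in the finite group $Q$ of
Proposition \ref{UBProp}. In the January 2022 version of \cite{BradControl},
Theorem 3.3 and Proposition 5.2 combine to give the upper bound
$(f(2n)!)^2 e^{Cn}$, although the concluding computation there carries only
one of the factorials. The square is harmless if $2f \preceq f$, but cannot be
absorbed for every permissible $f$. To see this, take a rapidly increasing
sequence of integers $L$. Starting at each time $L$, let the increments of $f$
double for $L$ steps and then halve for $L$ steps, and let all other
increments be $1$. Then $m=f(3L) \geq 2^L$, while for large $L$,
\[
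f(L^2)! \leq m!\,(m+L^2)^{L^2} < (m!)^2 .
\]
So $(f(n)!)^2 \not\preceq f(n)!$. The proof above covers these functions too.
\end{rmrk}

\end{document}
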